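\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathscr{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\title[Small homomorphic images]{Small homomorphic images of dense graphs of large odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gishboliner, Hurley and Wigderson proved that an $n$-vertex graph with odd girth at least $2t+7$ and minimum degree at least $\delta n$ is homomorphic to a graph with odd girth at least $2t+3$ and at most $(t+1)^{2/\delta}$ vertices. For triangle-free images we improve this bound to $2^{o(1/\delta)}$, and for every $t$ we show that $2^{(1/\delta)^{1-o(1)}}$ vertices may be needed. We also determine exactly when the exponential behaviour stops: images of size polynomial in $1/\delta$ always exist from odd girth $6t+5$ onwards, and not before.

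For odd girth $2t+5$, Bourneuf, Steiner, Thomass\'e and Wigderson showed that the minimum degree threshold for a bounded image is $1/(6t+3)$. We prove the sharp form of their result: minimum degree $n/(6t+3)-n^{1-\eps}$ suffices for every $\eps>0$, while $n/(6t+3)-n^{1-o(1)}$ does not. In particular, a single target graph works at and above the threshold.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A graph $G$ is \emph{homomorphic} to a graph $\Gamma$, written $G\to\Gamma$, if some map $V(G)\to V(\Gamma)$ sends edges to edges. If $\Gamma$ has no short odd cycle then neither does $G$, so a small $\Gamma$ is a compact certificate that $G$ has large odd girth. This paper is about when dense graphs have such certificates, and how small they can be.

Write $\C_{2t+1}=\{C_3,C_5,\dots,C_{2t+1}\}$. For $s\ge t\ge1$, let $M_{s,t}(\delta)$ be the least $M$ such that every $\C_{2s+1}$-free graph $G$ with minimum degree at least $\delta|G|$ is homomorphic to a $\C_{2t+1}$-free graph on at most $M$ vertices. If there is no such $M$, set $M_{s,t}(\delta)=\infty$. The \emph{homomorphism threshold} $\delta_{\hom}(\C_{2s+1};\C_{2t+1})$ is the infimum of those $\delta$ for which $M_{s,t}(\delta)$ is finite.

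When $s=t$ the threshold is $\frac1{2t+1}$, by work of \L uczak \cite{Luczak}, Letzter and Snyder \cite{LS}, and Ebsen and Schacht \cite{EbS}. The asymmetric case $s>t$ was studied by Huang, Liu, Rong and Xu \cite{HLRX} for graphs of bounded VC dimension, and by Gishboliner, Hurley and Wigderson \cite{GHW} in general.

\begin{theorem}[{\cite[Theorem 1.3]{GHW}}]\label{thm:GHW}
If $s\ge t+2$, then $M_{s,t}(\delta)\le(t+1)^{2/\delta}$ for all $\delta>0$.
\end{theorem}

It was conjectured in \cite{GHW} that the threshold also vanishes for $s=t+1$. Bourneuf, Steiner, Thomass\'e and Wigderson \cite{BSTW} recently disproved this. A special case of their results is
\begin{equation}\label{eq:BSTW}
\delta_{\hom}(\C_{2t+3};\C_{2t+1})=\frac1{6t+3}.
\end{equation}
So all these thresholds are now known. Two questions remain: how large the image in Theorem~\ref{thm:GHW} really has to be, and what happens at the threshold \eqref{eq:BSTW}.

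\subsection{The size of the image}
Our first result shows that, for triangle-free images, the exponential bound in Theorem~\ref{thm:GHW} is not the truth.

\begin{theorem}\label{thm:subexp}
Every $\C_7$-free graph $G$ with minimum degree at least $\delta|G|$ is homomorphic to a triangle-free graph on $2^{o(1/\delta)}$ vertices, as $\delta\to0$.
\end{theorem}

The exponent $o(1/\delta)$ cannot be replaced by $(1/\delta)^{1-c}$ for any $c>0$. This is part of the next theorem, which covers the whole range of Theorem~\ref{thm:GHW}.

\begin{theorem}\label{thm:range}
Fix $t\ge1$ and $s\ge t+2$. As $\delta\to0$,
\[
M_{s,t}(\delta)=
\begin{cases}
2^{(1/\delta)^{1-o(1)}}&\text{if }s=t+2,\\
2^{(1/\delta)^{\Theta(1)}}&\text{if }t+2<s\le 3t,\\
(1/\delta)^{\Theta(1)}&\text{if }s\ge 3t+1.
\end{cases}
\]
More precisely, $\log M_{t+2,t}(\delta)\ge\delta^{-1}e^{-O_t(\sqrt{\log(1/\delta)})}$.
\end{theorem}

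Thus, for small $\delta$, the size of a triangle-free image is unbounded at odd girth $7$, just short of exponential at odd girth $9$, and polynomial from odd girth $11$ onwards. At odd girth $9$ we have
\[
e^{-O(\sqrt{\log(1/\delta)})}\le\delta\log M_{3,1}(\delta)\le o(1).
\]
These are the familiar bounds of the Ruzsa--Szemer\'edi problem \cite{RS}. In fact, Theorem~\ref{thm:subexp} implies the Ruzsa--Szemer\'edi theorem; see Section~\ref{sec:conclusion}.

The polynomial bound is not special to cycles. A graph is \emph{$F$-hom-free} if $F$ is not homomorphic to it. Let $F^{\bullet\bullet}$ be obtained from $F$ by replacing each edge with a path of length three.

\begin{theorem}\label{thm:poly}
Let $F$ be a graph with at least one edge, and let $\delta>0$ be small enough in terms of $F$. Every $F^{\bullet\bullet}$-hom-free graph $G$ with minimum degree at least $\delta|G|$ is homomorphic to an $F$-hom-free graph on at most $\delta^{-7(e(F)+1)}$ vertices.
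\end{theorem}

This is an exact counterpart of \cite[Theorem 1.12]{GHW}, which has no degree assumption but gives only an approximate homomorphism.

\subsection{At the threshold}
The upper bound in \eqref{eq:BSTW} applies to minimum degree $(\frac1{6t+3}+\eps)n$, and gives an image whose size depends on $\eps$. We show that the image stays bounded at the threshold, and even slightly below it.

\begin{theorem}\label{thm:sharp}
For all $t\ge1$ and $\eps>0$ there is a finite $\C_{2t+1}$-free graph $\Gamma$ such that every $n$-vertex $\C_{2t+3}$-free graph with minimum degree at least $\frac n{6t+3}-n^{1-\eps}$ is homomorphic to $\Gamma$.
\end{theorem}

The error term is best possible, by a quantitative form of the construction in \cite{BSTW}.

\begin{proposition}\label{prop:tight}
For all $t,M\ge1$ there are $\eps>0$ and arbitrarily large $n$-vertex $\C_{2t+3}$-free graphs with minimum degree at least $\frac n{6t+3}-n^{1-\eps}$ which are not homomorphic to any $\C_{2t+1}$-free graph on at most $M$ vertices.
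\end{proposition}

So $M_{t+1,t}(\delta)$ is infinite for $\delta<\frac1{6t+3}$, and is bounded in terms of $t$ alone for $\delta\ge\frac1{6t+3}$. The models for Theorem~\ref{thm:sharp} are results on colouring triangle-free graphs. Their chromatic number is at most $4$ above minimum degree $n/3$ (Brandt and Thomass\'e \cite{BT}), is bounded at $n/3$ (\L uczak and Thomass\'e \cite{LT}), and is still bounded at $n/3-n^{1-\eps}$ (Bourneuf, Charbit and Thomass\'e \cite{BCT}).

\subsection{Organisation}
Section~\ref{sec:tools} contains three general lemmas. We prove Theorems~\ref{thm:subexp} and~\ref{thm:poly} in Section~\ref{sec:upper}. Section~\ref{sec:lower} gives the constructions for Proposition~\ref{prop:tight} and Theorem~\ref{thm:range}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:conclusion} records what remains open.

Throughout, $g=2t+1$ and logarithms are natural. For a graph $R$ on an $n$-element set $V$, we write $\mu(X)=|X|/n$. We let $e_R(X,Y)$ count the adjacent pairs in $X\times Y$, and set $d_R(X,Y)=e_R(X,Y)/(|X||Y|)$. The set $N^j(X)$ consists of the ends of \emph{walks} of length exactly $j$ starting in $X$. Note that a graph is $\C_g$-free if and only if it has no closed walk of length $g$.

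\section{Preliminaries}\label{sec:tools}
Given a labelling of $V(G)$, the \emph{quotient} is the graph on the labels in which two labels, possibly equal, are adjacent if they occur at the two ends of an edge of $G$. If the quotient has no closed walk of length $g$, then it is a loopless $\C_g$-free homomorphic image of $G$. Our first lemma is a crude form of an idea used in \cite{GJS} and \cite{GHW}.

\begin{lemma}\label{lem:track}
Suppose that none of $I_1,\dots,I_k\subseteq V(G)$ contains both ends of a walk of length $g$. Then $V(G)$ has a labelling with at most $2^{(g+1)k}$ labels such that, in the quotient by any refinement of it, no closed walk of length $g$ visits the label of a vertex of $I_1\cup\dots\cup I_k$.
\end{lemma}
\begin{proof}
Label $v$ by the set of pairs $(i,j)$ with $0\le j\le g$ and $v\in N^j(I_i)$. If a label contains $(i,j)$ with $j<g$, then every adjacent label contains $(i,j+1)$. So a label that contains $(i,0)$ and lies on a closed walk of length $g$ also contains $(i,g)$. This is impossible, as $I_i\cap N^g(I_i)=\emptyset$.
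\end{proof}

The other two lemmas are variants of the dense neighbourhood lemma of \cite{BCT} and of its clustering form. We prove the versions that we need.

\begin{lemma}\label{lem:classes}
Let $R$ be a graph on $V$ and let $0<\beta,\gamma<\frac12$. The sets $T\subseteq V$ with $\mu(T)\ge\beta$ can be split into $\exp(O(\gamma^{-2}\log^2\frac1{\beta\gamma}))$ classes so that $|d_R(T,U)-d_R(T',U)|\le\gamma$ whenever $T,T'$ are in the same class and $\mu(U)\ge\beta$.
\end{lemma}
\begin{proof}
Define the distance between $T$ and $T'$ as the maximum of $|d_R(T,U)-d_R(T',U)|$ over such $U$. Call $\tau\in V^r$ a \emph{sketch} of $T$ if, for all but at most $\beta\gamma n/8$ vertices $w$, the fraction of entries of $\tau$ adjacent to $w$ is within $\gamma/8$ of $d_R(T,\{w\})$. For a suitable $r=O(\gamma^{-2}\log\frac1{\beta\gamma})$, the inequalities of Hoeffding and Markov show that at least half of the tuples in $T^r$ are sketches of $T$.

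Two sets with a common sketch are at distance at most $\gamma/2$. Hence a maximal family of sets with pairwise distances above $\gamma/2$ has at most $2\beta^{-r}$ members. Classify each set by a nearest member.
\end{proof}

The next lemma replaces a random set by a short list, whose length does not depend on $n$. The proof is a double sampling argument, in the spirit of the $\eps$-net theorem \cite{HW}.

\begin{lemma}\label{lem:list}
Let $\omega$ be a random element of a finite set $\Omega$, and let $Q:\Omega\to2^V$. For each $D'\subseteq\Omega$ with $|D'|\le k$, let $\mathcal E(D')$ be a family of at most $M$ subsets of $\Omega$. Let $p,\eta\in(0,1)$, let $L>k$ be an integer, put $j=\lceil\eta^{-1}\log(2L)\rceil$, and suppose that
\begin{equation}\label{eq:list}
(L+1)^kM2^je^{-p(L-k)}<\tfrac12.
\end{equation}
Then there is $D\subseteq\Omega$ with $|D|\le L$ and the following property. If $D'\subseteq D$, $|D'|\le k$, $E\in\mathcal E(D')$ and $A\subseteq V$ satisfy $\Prob[\omega\in E,\ Q(\omega)\cap A=\emptyset]\ge p$, then some $\omega_0\in D\cap E$ has $\mu(Q(\omega_0)\cap A)\le\eta$.
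\end{lemma}
\begin{proof}
Let $D$ consist of $L$ independent copies of $\omega$, and let $Z$ consist of $j$ independent uniformly random vertices. Call $(D,Z)$ \emph{good} if, for all $D'$ and $E$ as in the statement and all $Z'\subseteq Z$ with $\Prob[\omega\in E,\ Q(\omega)\cap Z'=\emptyset]\ge p$, some $\omega_0\in D\cap E$ has $Q(\omega_0)\cap Z'=\emptyset$. Once $Z$ and the samples forming $D'$ are exposed, at least $L-k$ independent samples remain. So $(D,Z)$ is good with probability above $\frac12$, by \eqref{eq:list} and the union bound. Fix $D$ so that this probability, now over $Z$ alone, is still above $\frac12$.

Let $D',E,A$ be given. With probability at least $1-Le^{-\eta j}\ge\frac12$, the set $Z$ meets each of the sets $Q(\omega_0)\cap A$, $\omega_0\in D$, that has measure above $\eta$. Choose such a $Z$ with $(D,Z)$ good, and take $Z'=Z\cap A$.
\end{proof}

\section{The size of the image: upper bounds}\label{sec:upper}
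\subsection{Proof of Theorem \ref{thm:subexp}}
Join two vertices in an auxiliary graph $R$ if $G$ has a walk of length three between them. Then each set $N^2(v)$ is independent in $R$. The regularity lemma describes $N^2(v)$ with boundedly many bits, up to a part of small measure. The key lemma says that what matters about this small part can be recorded with $o(1/\delta)$ bits. Its proof is a randomised fingerprint algorithm, in the tradition of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:container}
For every $\kappa\in(0,1)$ there is $\eps>0$ such that the following holds for all small enough $\beta>0$. For every graph $R$ on $V$ there is a family $\mathcal Q$ of at most $e^{\kappa/\beta}$ subsets of $V$ such that, whenever $A$ is independent in $R$ and $B\subseteq A$ has $\mu(B)\le\eps$, some $Q\in\mathcal Q$ satisfies
\begin{enumerate}
\item $\mu(Q\cap A)\le\beta$, and
\item $d_R(T,U)\le\frac34$ for all $T\subseteq B$ and $U\subseteq V\setminus Q$ with $\mu(T),\mu(U)\ge\beta$.
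\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eps=(\kappa/46)^8$ and $\alpha=\beta/4$, and fix $A$ and $B$ for now. The \emph{core} of a set $Q\subseteq V$ is the largest pair $(X,Y)$, with $X\subseteq B$ and $Y\subseteq V\setminus Q$, in which every vertex of either set has at least $\alpha n$ neighbours in the other. It is well defined, since such pairs are closed under unions, and it can only shrink as $Q$ grows. If the core is empty, then repeatedly deleting vertices of low degree shows that, for $T,U$ as in (2),
\begin{equation}\label{eq:core}
e_R(T,U)\le\alpha n(|T|+|U|)\le\tfrac12|T||U|.
\end{equation}

Let $z_1,z_2,\dots$ be independent uniformly random vertices. Start with $Q_0=\emptyset$, and write $(X_i,Y_i)$ for the core of $Q_i$. If $z_i\in X_{i-1}$, we \emph{accept} $i$ and set $Q_i=Q_{i-1}\cup N_R(z_i)$. Otherwise we set $Q_i=Q_{i-1}$. Let $I$ be the set of accepted indices. Accepted vertices lie in $A$, so every $Q_i$ is disjoint from $A$.

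Each vertex of $Y_{i-1}$ enters $Q_i$ with probability at least $\alpha$. Thus $\E\mu(Y_j)\le(1-\alpha)^j$, and almost surely the core becomes empty. Each acceptance removes at least $\alpha n$ vertices from the second set of the core, so
\[
\E|I\cap(j,\infty)|\le(1-\alpha)^j/\alpha.
\]
Each index is accepted with probability at most $\mu(B)\le\eps$. Splitting at $j=\lceil\eps^{-1/2}/\alpha\rceil$ therefore gives $\E|I|\le3\eps^{1/2}/\alpha$. Taking the geometric mean of the two bounds,
\[
\E\sum_{i\in I}i=\sum_{j\ge0}\E|I\cap(j,\infty)|\le\frac{2\eps^{1/4}}\alpha\sum_{j\ge0}\Bigl(1-\frac\alpha2\Bigr)^j=\frac{4\eps^{1/4}}{\alpha^2}.
\]
Let $\mathcal I$ be the family of sets of positive integers with sum at most $\sigma\coloneqq8\eps^{1/4}/\alpha^2$. Then $I\in\mathcal I$ with probability at least $\frac12$. With $x=\sigma^{-1/2}$ we have
\[
|\mathcal I|\le e^{x\sigma}\prod_{i\ge1}(1+e^{-xi})\le e^{x\sigma+1/x}=e^{2\sqrt\sigma}\le e^{\kappa/(2\beta)}.
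\]

Now choose $J\in\mathcal I$ uniformly and independently of the $z_i$, and let $\omega=\bigcup_{i\in J}N_R(z_i)$. The distribution of $\omega$ does not depend on $A$ or $B$. For each $A$ and $B$, we have $J=I$ with probability at least $p\coloneqq\frac12e^{-\kappa/(2\beta)}$. So with probability at least $p$, the set $\omega$ is disjoint from $A$ and has an empty core.

Take the classes given by Lemma~\ref{lem:classes} with $\gamma=\frac14$. For each set $\mathcal T$ of classes, let $E_{\mathcal T}$ be the event that $d_R(T,U)\le\frac34$ for all $T$ in these classes and all $U\subseteq V\setminus\omega$ with $\mu(U)\ge\beta$. Suppose that $\mathcal T$ consists of the classes containing a subset of $B$. Then an empty core implies $E_{\mathcal T}$, by \eqref{eq:core}, and $E_{\mathcal T}$ implies that $\omega$ satisfies (2).

Finally, apply Lemma~\ref{lem:list} to these events, with $Q(\omega)=\omega$, $k=0$, $\eta=\beta$ and $L=\lfloor e^{\kappa/\beta}\rfloor$. Here $\log M=\exp(O(\log^2\frac1\beta))$ and $j=O(\beta^{-2})$, while $pL$ is exponential in $1/\beta$. So \eqref{eq:list} holds for small $\beta$, and we may take $\mathcal Q=D$.
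\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subexp}]
Fix $\kappa\in(0,1)$. For small $\delta$, we will find a labelling with $e^{O(\kappa/\delta)}$ labels whose quotient has no closed walk of length three. Choose $\eps\le\kappa$ so that Lemma~\ref{lem:container} applies to all $B$ with $\mu(B)\le11\eps$, and put $\beta=\delta/20$ and $\gamma=10^{-3}$. Let $R$ be the auxiliary graph defined above. As $G$ is $\C_7$-free, each $A_v\coloneqq N^2(v)$ is independent in $R$.

By Szemer\'edi's regularity lemma \cite{Sz} and the usual cleaning, we can partition $V$ into $O_\eps(1)$ parts and split the edges of $R$ into graphs $R_0$ and $R_1$ with two properties. First, $e(R_0)\le\eps^2n^2/2$. Second, if an edge of $R_1$ joins parts $X$ and $X'$, then $R$ has an edge between any subsets of $X$ and $X'$ of sizes at least $\eps|X|$ and $\eps|X'|$. Let $L_v$ be the union of the parts $X$ with $|A_v\cap X|\ge\eps|X|$. Then $L_v$ is independent in $R_1$, and $\mu(A_v\setminus L_v)\le\eps$.

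Let $E$ be the set of vertices with more than $\eps n$ neighbours in $R_0$, so that $\mu(E)\le\eps$. Call $v$ \emph{exceptional} if $\mu(N(v)\cap E)>\delta/2$. Take a maximal collection $a_1,\dots,a_k$ of exceptional vertices with disjoint neighbourhoods. Then $k\le2\eps/\delta$, and the sets $N^2(a_i)$ cover all exceptional vertices. We start with the labelling that Lemma~\ref{lem:track} gives for these sets.

For a non-exceptional vertex $v$, define
\[
S_v=N(v)\setminus E,\qquad D_v=\{w:d_{R_0}(S_v,\{w\})\ge\tfrac1{10}\},\qquad B_v=A_v\setminus(L_v\setminus D_v).
\]
Then $\mu(S_v)\ge10\beta$. Since $S_v$ avoids $E$, we have $\mu(D_v)\le10\eps$, and so $\mu(B_v)\le11\eps$. Let $Q_v$ be the set given by Lemma~\ref{lem:container} for $A_v$ and $B_v$. Add to the label of $v$ the sets $L_v$ and $Q_v$, and the classes of $S_v$ given by Lemma~\ref{lem:classes} for $R$ and for $R_1$. The number of labels is at most
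\[
2^{8\eps/\delta}\cdot O_\eps(1)\cdot e^{20\kappa/\delta}\cdot e^{O(\log^2(1/\delta))}=e^{O(\kappa/\delta)}.
\]

Suppose that the quotient has a closed walk of length three. Then there are vertices $v_{ij}$, for distinct $i,j\in\{1,2,3\}$, such that $v_{ij}v_{ji}\in E(G)$ and the label of $v_{ij}$ depends only on $i$. None of them is exceptional, by Lemma~\ref{lem:track}. Write $S_{ij},A_{ij},B_{ij},D_{ij},L_i,Q_i$ for the sets attached to $v_{ij}$. Note that $S_{ji}\subseteq A_{ij}$ and $d_R(S_{ij},S_{ji})=1$.

We claim that less than a tenth of $S_{ji}$ lies in $B_{ij}$. Suppose not, let $l$ be the third index, and put $T=S_{ji}\cap B_{ij}$ and $U=S_{li}\setminus Q_i$. Since $S_{li}\subseteq A_{il}$, property (1) for $v_{il}$ gives $|U|\ge\frac9{10}|S_{li}|$. So $\mu(T),\mu(U)\ge\beta$. By the choice of classes,
\[
d_R(S_{ji},S_{li})\ge d_R(S_{jl},S_{lj})-2\gamma=1-2\gamma.
\]
Hence $d_R(T,U)\ge1-2\gamma/0.09>\frac34$, contradicting property (2) for $v_{ij}$.

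Thus at least nine tenths of $S_{ji}$ lies in $L_i\setminus D_{ij}$, for all $i\ne j$. As $L_1$ is independent in $R_1$, it follows that $d_{R_1}(S_{21},S_{31})\le\frac15$. By the definition of $D_{23}$, it also follows that $d_{R_0}(S_{23},S_{32})\le\frac15$, so $d_{R_1}(S_{23},S_{32})\ge\frac45$. But these two densities in $R_1$ differ by at most $2\gamma$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
If a small set $D$ contained a neighbour of every vertex, we could label each vertex by such a neighbour, as in \cite[Theorem 1.12]{GHW}. There need not be such a set. We instead label $v$ by a short tuple of vertices that behave approximately like neighbours of $v$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Again let $R$ join the ends of all walks of length three in $G$. Then $R$ is $F$-hom-free. Put
\[
k=\lceil\delta^{-4}\rceil,\qquad L=\lfloor\delta^{-7}\rfloor,\qquad p=\delta/2,\qquad\eta=\delta/(2k).
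\]
Let $\omega$ be a uniformly random vertex and let $Q(w)=V\setminus N_R(w)$. Let $\mathcal E(D')$ have a single member, the set of vertices adjacent in $R$ to all of $D'$. Then \eqref{eq:list} holds for small $\delta$, since $k\log(L+1)+j=O(\delta^{-5}\log\frac1\delta)$. Let $D$ be given by Lemma~\ref{lem:list}, and for each vertex $v$ put
\[
A_v=\{w\in D:\mu(Q(w)\cap N^2(v))\le\eta\},\qquad B_v=\{w\in D:\mu(Q(w)\cap N(v))\le\eta\}.
\]
If $uv\in E(G)$, then $N(v)\subseteq N^2(u)$, so $A_u\subseteq B_v$.

Let $D'\subseteq B_v$ with $|D'|\le k$. With probability at least $\delta-k\eta=p$, the vertex $\omega$ lies in $N(v)$ and is adjacent in $R$ to all of $D'$. In that case $Q(\omega)\cap N^2(v)=\emptyset$. Hence some vertex of $A_v$ is adjacent in $R$ to all of $D'$. In particular, all the sets $A_v$ and $B_v$ are non-empty.

Let $\gamma=\log(2L)/k$. For every probability distribution $\nu$ on $B_v$, some $w\in A_v$ has $\nu(Q(w))\le\gamma$. Otherwise $k$ samples from $\nu$ would, with probability at least $\frac12$, meet $Q(w)$ for all $w\in A_v$, contrary to the last paragraph. By the minimax theorem, there is a random vertex of $A_v$ which is non-adjacent in $R$ to each given vertex of $B_v$ with probability at most $\gamma$.

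Take $r=e(F)+1$ independent copies of this vertex. For small $\delta$ we have $L\binom r2\gamma^2<1$. So there is a tuple $\tau(v)\in A_v^r$ such that each vertex of $B_v$ is non-adjacent in $R$ to at most one entry of $\tau(v)$.

Let $\Gamma$ be the graph on $D^r$ in which two tuples are adjacent if at most $r$ of the $r^2$ pairs of their entries are non-adjacent in $R$. Since $A_u\subseteq B_v$ for each edge $uv$, the map $\tau$ is a homomorphism $G\to\Gamma$. Suppose that $F\to\Gamma$. Independently for each vertex of $F$, choose a random entry of its image. This gives a homomorphism $F\to R$ with probability at least $1-e(F)/r>0$, a contradiction. So $\Gamma$ is $F$-hom-free, and in particular loopless.
\end{proof}

\section{The size of the image: lower bounds}\label{sec:lower}
We begin with a finite version of the Borsuk graph.

\begin{lemma}\label{lem:borsuk}
For all $k$ and $g$ there is $C$ such that, for every $0<\theta\le\frac1{12}$, there are a graph $B$, a non-empty set $P$ and sets $S_b\subseteq P$ for $b\in V(B)$ with the following properties.
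\begin{enumerate}
\item $\chi(B)>k$ and $|B|,|P|\le\theta^{-C}$.
\item $|S_b|\ge(\frac12-\theta)|P|$ for all $b$.
\item $S_b\cap S_{b'}=\emptyset$ if $b$ and $b'$ are joined by an odd walk of length at most $g+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma=c\theta$, where $c=c(k,g)>0$ is small. Let $V(B)$ be a maximal $\sigma$-separated subset of the unit sphere $\mathbb S^k$, and join $b,b'$ if $\|b+b'\|\le2\sigma$. Given a proper $k$-colouring, the closed $\sigma$-neighbourhoods of the colour classes would cover $\mathbb S^k$, and none would contain an antipodal pair. This contradicts the Borsuk--Ulam theorem.

Each cap $\{w:\langle b,w\rangle>(g+4)\sigma\}$ has normalised measure at least $(1-\theta)/2$. Vertices $b,b'$ as in (3) satisfy $\|b+b'\|\le2(g+4)\sigma$, so their caps are disjoint. Let $P$ consist of $O(\theta^{-2}\log|B|)$ random points of the sphere, and let $S_b$ be the part of $P$ in the cap of $b$. By Hoeffding's inequality, (2) holds with positive probability.
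\end{proof}

When $K=R$, the following construction is that of \cite{BSTW}, which builds on one of Hajnal (see \cite{ErSi}). Our modification is to let a whole fibre of $K\to R$ share one dense gadget. The minimum degree then depends only on $R$, while the obstruction comes from the much larger graph $K$.

\begin{construction}\label{con:main}
Let $\pi:K\to R$ be a homomorphism, take $B,P,S_b$ from Lemma~\ref{lem:borsuk}, and let $r=\lceil|K||B|/\theta\rceil$. Start with the vertex set $V(K)\times V(B)$, and join $(z,b)$ to $(z',b')$ by an \emph{inner edge} if $zz'\in E(K)$ and $bb'\in E(B)$. For each $u\in V(R)$, add a complete bipartite graph between a copy $W_u$ of $P\times[2r]$ and a set $Z_u$ of size $r|P|$. Finally, join each $(z,b)$ to the copy of $S_b\times[2r]$ in $W_{\pi(z)}$. Call the resulting graph $G$.
\end{construction}

The graph $G$ is bipartite once its inner edges are removed. So an odd closed walk in $G$ consists of an odd number $h$ of inner steps, together with \emph{excursions} of even length into the sets $W_u\cup Z_u$. Its inner steps project to a closed walk of length $h$ in $R$.

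\begin{lemma}\label{lem:properties}
The graph $G$ of Construction~\ref{con:main} has the following properties.
\begin{enumerate}
\item Its minimum degree is at least $(1-3\theta)|G|/(3|R|)$.
\item If $G\to\Gamma$ and $|\Gamma|^{|K|}\le k$, then $K\to\Gamma$.
\item An odd closed walk with $h\le g+4$ inner steps has length at least $h+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
All degrees are at least $(1-2\theta)r|P|$, and $|G|\le(3|R|+\theta)r|P|$. This gives (1). For (2), let $\phi:G\to\Gamma$. As $\chi(B)>k$, there are adjacent $b,b'$ with $\phi(\cdot,b)=\phi(\cdot,b')$, and this map is a homomorphism $K\to\Gamma$. If (3) fails, then the walk has no excursion, or a single one of length two. In both cases its inner steps give a walk of length $h$ in $B$ whose ends $b,b'$ have $S_b\cap S_{b'}\ne\emptyset$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
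Take $K=R=C_g$ and $k=M^g$. By Lemma~\ref{lem:properties}, $G$ is $\C_{g+2}$-free, has no $\C_g$-free image on at most $M$ vertices, and has minimum degree at least $\frac n{3g}-\theta n$. Moreover $\theta^{-1}\le n\le\theta^{-C'}$ for some $C'=C'(M,g)$. Thus $\theta n\le n^{1-1/C'}$, and we let $\theta\to0$.
\end{proof}

For the exponential bounds we take $K$ from \cite[Construction 1.13]{GHW}, a variant of a construction of Fox and Zhao \cite{FZ}. Suppose that the edges of $R$ are partitioned into $m$ cycles of length $g$. We call these cycles \emph{planted}, and orient each of them cyclically. The graph $R^\star$ has vertex set $V(R)\times\{0,1\}^m$. For each arc $uv$ of the $c$th planted cycle, it joins $(u,x)$ to $(v,y)$ whenever $x_c=1$ and $y_c=0$. The projection $R^\star\to R$ is a homomorphism.

\begin{lemma}\label{lem:star}
For $R$ as above, there is a graph $G$ with minimum degree at least $|G|/(4|R|)$ such that every $\C_g$-free graph $\Gamma$ with $G\to\Gamma$ has at least $2^{m/|R|}$ vertices. Moreover:
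\begin{enumerate}
\item if all odd cycles of length at most $g$ in $R$ are planted, then $G$ is $\C_{g+4}$-free;
\item if all cycles of length at most $4g$ in $R$ are planted, then $G$ is $\C_{3g-2}$-free.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Construction~\ref{con:main} with $K=R^\star$, $\theta=\frac1{12}$ and $k=2^{m|K|}$. The degree bound follows from Lemma~\ref{lem:properties}(1). If $G\to\Gamma$ and $|\Gamma|<2^{m/|R|}$, then Lemma~\ref{lem:properties}(2) gives $\phi:R^\star\to\Gamma$. For each $u$, the map $\phi(u,\cdot)$ is constant on some $P_u\subseteq\{0,1\}^m$ of size greater than $2^{m-m/|R|}$. Fewer than $m/|R|$ coordinates are constant on $P_u$, so some coordinate $c$ is constant on no $P_u$. For each arc $uv$ of the $c$th cycle, there is then an edge between $\{u\}\times P_u$ and $\{v\}\times P_v$. Hence $\Gamma$ has a closed walk of length $g$.

Now take an odd closed walk in $G$, of length at most $g+4$ in case (1), or at most $3g-2$ in case (2). In both cases its length is below $3g$. We first find a planted cycle $C$ each of whose edges is traversed an odd number of times by the projection to $R$. In case (1), the walk has at most $g$ inner steps by Lemma~\ref{lem:properties}(3), so the projection is itself a planted cycle. In case (2), the edges traversed an odd number of times form a non-empty graph with even degrees and fewer than $3g$ edges. This graph contains a cycle, which must be planted.

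Deleting the steps that project to edges of $C$ cuts the walk into segments, some possibly of length zero. The two ends of each segment lie over the same vertex of $C$. This is clear in case (1). In case (2), any other segment would give, together with an arc of $C$, an unplanted cycle of length below $4g$.

Let $u\in V(C)$, and let $e,e'$ be the edges of $C$ at $u$. The segments with ends over $u$ pair up the traversals of $e$ and $e'$. By parity, one of them joins a traversal of $e$ to a traversal of $e'$. Its ends differ in the coordinate of $C$ and both lie over $u$, so they are distinct and non-adjacent. This segment therefore has length at least two. Summing over $u$, the walk has length at least $g+2g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The upper bounds for $s\le3t$ follow from Theorem~\ref{thm:GHW}. The upper bound for $s\ge3t+1$ is Theorem~\ref{thm:poly} with $F=C_g$, since $C_g^{\bullet\bullet}=C_{6t+3}$. We turn to the lower bounds.

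Let $s=t+2$ and $q=\lfloor1/(4g^2\delta)\rfloor$. Behrend's construction (see \cite{Alon}) gives $\Lambda\subseteq[q]$ of size $qe^{-O_g(\sqrt{\log q})}$ in which $\lambda_1+\dots+\lambda_{g-1}=(g-1)\lambda_g$ has only constant solutions. Form $R$ on $\{0,\dots,g-1\}\times[gq]$ by planting the edge-disjoint cycles $((i,a+i\lambda))_{0\le i<g}$, for $a\in[q]$ and $\lambda\in\Lambda$. As $R\to C_g$, an odd cycle of length at most $g$ visits each layer once. It then gives a solution of the equation, and so is planted. We have $|R|\le1/(4\delta)$ and $m/|R|=|\Lambda|/g^2$, so Lemma~\ref{lem:star}(1) gives the stated bound.

Next let $s\le3t$ and $N=\lfloor1/(4\delta)\rfloor$. There is a $g$-uniform hypergraph with $N$ vertices, $\Omega(N^{1+1/(4g)})$ edges and no Berge cycle of length at most $4g$ (see \cite[Lemma 5.2]{GHW}). Plant a $g$-cycle on each hyperedge. An unplanted cycle yields a Berge cycle of at most the same length, so Lemma~\ref{lem:star}(2) applies. It gives $\log M_{s,t}(\delta)=\Omega(\delta^{-1/(4g)})$.

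Finally, for each $s$ and small $\delta$, Erd\H os \cite{Erdos} constructed graphs with at most $1/\delta$ vertices, girth above $2s+1$ and chromatic number $(1/\delta)^{\Omega_s(1)}$. After deleting isolated vertices, such a graph $G$ has minimum degree at least $1\ge\delta|G|$. This gives the polynomial lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Let us first describe the strategy. A counterexample must resemble Construction~\ref{con:main} with $K=R=C_g$. In it, the neighbourhoods of the two ends of many walks of length $g$ split a set $W_i$ almost evenly, with a typical error of $a$ vertices. If $a$ is polynomially smaller than $n$, an auxiliary graph has such large odd girth that its chromatic number is bounded. Otherwise, a weighted count of degrees shows that the error costs $\Omega(a)$ in minimum degree. The difficulty is that sparse graphs between the sets $W_i$ might repay this loss. We rule this out using separators.

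We use the following theorem of Kierstead, Szemer\'edi and Trotter.

\begin{theorem}[\cite{KST}]\label{thm:KST}
For each $k\ge2$ there is $c_k$ such that every $N$-vertex graph with no odd cycle shorter than $c_kN^{1/k}$ is $(k+1)$-colourable.
\end{theorem}

Say that $S\subseteq V(J)$ \emph{balances} $X\subseteq V(J)$ if no component of $J-S$ contains more than half of $X$.

\begin{lemma}\label{lem:sep}
Let $k,\ell\ge1$. Suppose that any $k$ vertex sets of a graph $J$ are simultaneously balanced by a set of size at most $\ell$. Then there is $Q\subseteq V(J)$ with $|Q|\le4k\ell$ and $e(J-Q)\le(4\ell/k+2)|J|$.
\end{lemma}
\begin{proof}
A graph in which every vertex set is balanced by at most $\ell$ vertices has a tree-decomposition with bags of size at most $3\ell+1\le4\ell$ (see \cite[Chapter 11]{FG}). Fix one for $J$, and let $b=\lfloor2\ell/k\rfloor+1$. A set that balances the vertex set of a $b$-connected subgraph contains at least $b/2$ of its vertices. As $kb/2>\ell$, there are no $k$ disjoint $b$-connected subgraphs.

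The bags that meet a connected subgraph form a subtree. A family of subtrees with no $k$ disjoint members can be pierced by fewer than $k$ nodes. So the union $Q$ of fewer than $k$ bags meets every $b$-connected subgraph. By Mader's theorem \cite{Mader}, a graph with no $b$-connected subgraph has average degree below $4b$. Hence $e(J-Q)\le2b|J|$.
\end{proof}

Let $G$ be $\C_{g+2}$-free. A \emph{thread} is a walk $x=(x_j)_{-6g\le j\le6g}$ in $G$. Let $\cH$ be the graph on the threads which joins $x$ and $x'$ whenever $x'_j=x_{j+g}$ for all $-6g\le j\le5g$. It has no loops.

\begin{lemma}\label{lem:threads}
$G$ is homomorphic to a $\C_g$-free graph whose size is bounded in terms of $g$ and $\chi(\cH)$.
\end{lemma}
\begin{proof}
Let $\lambda$ be an optimal proper colouring of $\cH$. Extend it to shorter walks recursively, by letting the colour of a walk be the set of colours of its extensions by one step at the end. Single vertices then receive boundedly many colours.

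Suppose that a walk $v_0\dots v_g$ has $\lambda(v_0)=\lambda(v_g)$. We can extend it one vertex at a time so that $\lambda(v_0\dots v_i)=\lambda(v_g\dots v_{g+i})$ for $i=1,\dots,12g$. This produces two adjacent threads of the same colour, which is impossible. So Lemma~\ref{lem:track} applies to the colour classes in $V(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to bound the size of the image, since we may then take the disjoint union of all $\C_g$-free graphs of at most that size. If this is impossible, then by Lemma~\ref{lem:threads} there is a sequence of graphs $G$ satisfying the hypotheses with $\chi(\cH)\to\infty$, and hence $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices and threads. The word \emph{almost} means up to $o(n)$ vertices. Put $\delta=\frac1{3g}$.

For every thread $x$, the odd girth assumption gives
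\begin{equation}\label{eq:disjoint}
N^b(x_j)\cap N^{b'}(x_{j'})=\emptyset\qquad\text{if }b+b'+|j-j'|\text{ is odd and at most }g+2.
\end{equation}
Congruences are modulo $g$, and residues lie in $\{0,\dots,g-1\}$. Call $j$ \emph{central} if $|j|\le5g$. For each residue $i$, a central index $j$ has an \emph{even partner} $j'\equiv i$, with $|j-j'|\le g-1$ even. If $i\not\equiv j$, it also has an \emph{odd partner} $j'\equiv i$, with $|j-j'|\le g-2$ odd.

A thread $x$ \emph{halves} $X\subseteq V$ if $|N(x_j)\cap X|\le|X|/2$ for all central $j$. By \eqref{eq:disjoint}, the threads violating this for a given $X$ and $j$ are independent in $\cH$. Therefore:
\begin{quote}
$(*)$ If a set of threads induces a subgraph of $\cH$ whose chromatic number tends to infinity, then any bounded number of given sets are all halved by one of these threads.
\end{quote}

\medskip\noindent\textbf{Step 1: the approximate structure.}
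Apply Lemma~\ref{lem:classes} to $G$ with $\beta=\gamma=\eta$, and call the class of $N(v)$ the \emph{type} of $v$. Write $f_v(z)=d_G(N(v),\{z\})$. If $u,v$ have the same type, then considering the sets where $f_u-f_v$ is positive and negative gives
\begin{equation}\label{eq:type}
\sum_z|f_u(z)-f_v(z)|\le2\eta n.
\end{equation}
Let $\eta\to0$ slowly enough that some set $\cH_0$ of threads with a common sequence of types has $\chi(\cH_0)\to\infty$. Since $\cH_0$ spans an edge, the type of $x_j$, for $x\in\cH_0$, depends only on the residue of $j$. Write $C_j(x)=N(x_j)\cup N(x_{j+g})$, which is a disjoint union. Fix $y\in\cH_0$, and for each residue $i$ put
\[
W_i=C_i(y),\qquad Z_i=\{z:f_{y_i}(z)\ge\sqrt\eta\}.
\]

\begin{claim}\label{cl:structure}
The sets $W_i$ and $Z_i$ almost cover $V$, and $|W_i|=(2\delta+o(1))n$. If $x\in\cH_0$, $|j|\le4g$ and $j\equiv i$, then $N(x_j)$ and $N(x_{j+g})$ almost partition $W_i$ into equal halves, and $N^2(x_j)$ is almost disjoint from $Z_{i'}$ for all $i'\ne i$.
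\end{claim}
\begin{proof}
The sum of $f_{y_i}$ is the average degree of the vertices in $N(y_i)$, so $|Z_i|\ge(\delta-o(1))n$. Clearly $|W_i|\ge(2\delta-o(1))n$.

Let $x\in\cH_0$ and $j'\equiv i$. By \eqref{eq:type}, $Z_i$ is almost contained in $N^2(x_{j'})$. Also by \eqref{eq:type}, $e_G(W_i,V\setminus Z_i)=o(n^2)$. As all degrees are linear, almost every vertex of $W_i$ has a neighbour in $N^2(x_{j'})$. So $W_i$ is almost contained in $N^3(x_{j'})$.

Now let $j$ be central, and use \eqref{eq:disjoint}. Even partners show that $N(x_j)$ is almost disjoint from every $Z_i$. For $i\not\equiv j$, odd partners show that $N(x_j)$ is almost disjoint from $W_i$, and that $N^2(x_j)$ is almost disjoint from $Z_i$. Taking $x=y$, we see that the $2g$ sets $W_i,Z_i$ are pairwise almost disjoint. As $3g\delta=1$, they almost partition $V$, and the lower bounds on their sizes are asymptotically tight. Hence, for all $x\in\cH_0$ and central $j\equiv i$, the set $N(x_j)$ is almost contained in $W_i$. The claim follows from the degree condition.
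\end{proof}

\noindent\textbf{Step 2: the typical error.}
For $x\in\cH_0$, let $\rho(x)=\max_{0\le j<2g}|C_j(x)\triangle C_j(y)|$. Let $a$ be the least integer for which $\cH^-=\{x\in\cH_0:\rho(x)\le a\}$ has chromatic number at least $\chi(\cH_0)/2$. Then $\cH^+=\{x\in\cH_0:\rho(x)\ge a\}$ also has chromatic number at least $\chi(\cH_0)/2$. So $(*)$ applies to both sets.

If $x,x'\in\cH^-$ are adjacent, then $N(x_0)$ and $N(x'_0)$ are disjoint, and their union differs from $W_0$ in at most $a$ vertices. Two steps in $\cH^-$ therefore change $N(x_0)$ by at most $2a$ vertices. If $\cH^-$ has a cycle of length $2l+1$, then $2l$ steps turn $N(x_0)$ into a disjoint neighbourhood, so $al\ge(\delta-o(1))n$. Since $|\cH^-|\le n^{12g+1}$ and $\chi(\cH^-)\to\infty$, Theorem~\ref{thm:KST} implies that, for large $n$,
\begin{equation}\label{eq:a}
a\ge n^{1-\eps/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: choosing threads.}
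Fix an integer $m$ which is large in terms of $g$. The implied constants in $O(\cdot)$ below depend only on $g$. Call a pair $0\le j,j'<2g$ \emph{admissible} if $|j-j'|\le g-1$ is even. Every pair of residues is represented by an admissible pair. For an admissible pair and any thread $x$, \eqref{eq:disjoint} gives
\begin{equation}\label{eq:noedges}
e_G(N(x_j),N(x_{j'}))=e_G(N(x_{j+g}),N(x_{j'+g}))=0.
\end{equation}

Let $J$ be the bipartite graph formed by the edges of $G$ between disjoint copies of $C_j(y)$ and $C_{j'}(y)$. Given $m^2$ subsets of $V(J)$, use $(*)$ to find $x\in\cH^-$ that halves their intersections with both sides. Delete from the two sides the vertices outside $C_j(x)$ and $C_{j'}(x)$, respectively. This deletes at most $2a$ vertices. By \eqref{eq:noedges}, each remaining component lies in $N(x_j)\sqcup N(x_{j'+g})$ or in $N(x_{j+g})\sqcup N(x_{j'})$. So all the given sets are balanced.

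We apply Lemma~\ref{lem:sep} to each admissible pair and take the union of the resulting sets. As $a\to\infty$, this gives $Q\subseteq V$ with $|Q|=O(m^2a)$ such that, for all admissible pairs,
\begin{equation}\label{eq:sparse}
e_G(C_j(y)\setminus Q,\,C_{j'}(y)\setminus Q)=O(an/m^2).
\end{equation}

Set $x^1=y$. For $l=2,\dots,m$, use $(*)$ to choose $x^l\in\cH^+$ that halves every set in the Boolean algebra generated by $Q$ and the neighbourhoods of the vertices of $x^1,\dots,x^{l-1}$. For each residue $i$, put
\[
U_i=\bigcap_{l=1}^m\bigl(C_i(x^l)\cap C_{i+g}(x^l)\bigr),\qquad\text{and let}\qquad U=\bigcup_iU_i.
\]
By Claim~\ref{cl:structure}, $U_i$ is almost all of $W_i$.

Let $(j,j')$ be an admissible pair representing the residues $(i,i')$, and let $u\in U_i$. For each $l$, by \eqref{eq:noedges}, the neighbours of $u$ in $U_{i'}$ lie in just one of $N(x^l_{j'})$ and $N(x^l_{j'+g})$. So $u$ has at most $2^{1-m}|Q|$ neighbours in $U_{i'}\cap Q$. The same holds with $i$ and $i'$ exchanged. Together with \eqref{eq:sparse}, and since $m$ is large, this gives
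\begin{equation}\label{eq:gain}
\sum_{i,i'}\frac{e_G(U_i,U_{i'})}{|U_{i'}|}=O\Bigl(\frac a{m^2}+\frac{m^2a}{2^m}\Bigr)\le\frac a{8m}.
\end{equation}

\medskip\noindent\textbf{Step 4: counting degrees.}
For $v\in V$, define
\[
p(v)=\frac{|\{(l,j):1\le l\le m,\ 0\le j<2g,\ v\in C_j(x^l)\}|}{2m},\qquad q_i(v)=\frac{|N(v)\cap U_i|}{|U_i|},
\]
and let $q(v)=\sum_iq_i(v)$. If $D$ is the minimum degree of $G$, then
\begin{equation}\label{eq:total}
\sum_v\bigl(p(v)+q(v)\bigr)\ge2gD+gD\ge n-3gn^{1-\eps}.
\end{equation}
Let $r(v)$ be the number of $l$ such that $v\in C_j(x^l)$ for some $0\le j<2g$.

\begin{claim}\label{cl:weights}
If $r(v)=0$, then $p(v)+q(v)\le1$. If $v\in U$, then $p(v)=1$. Every other vertex has $p(v)+q(v)\le1-\frac1{4m}$, and there are at least $a$ such vertices.
\end{claim}
\begin{proof}
Suppose that, for $r$ different values of $l$, the set $N(v)$ is disjoint from some $N(x^l_j)$ with $j\equiv i$ and $|j|\le4g$. By Claim~\ref{cl:structure}, $N(v)\cap W_i$ is almost contained in each of the corresponding sets $N(x^l_{j+g})$. By the choice of the threads,
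\begin{equation}\label{eq:halving}
|N(v)\cap W_i|\le(2^{-r}+o(1))|W_i|,\qquad\text{and so}\qquad q_i(v)\le2^{-r}+o(1).
\end{equation}

We use this twice. First, if $v\in N(x^l_j)$ with $0\le j<3g$, then $N(v)\subseteq N^2(x^l_j)$. By \eqref{eq:disjoint} for even partners, \eqref{eq:halving} holds with $r=r(v)$ for all $i$. Second, suppose that $v$ has a neighbour in $U_{i'}$. Then for every $l$ we have $N(v)\subseteq N^3(x^l_j)$ for some $j\in\{i',i'+g\}$. By \eqref{eq:disjoint} for odd partners, \eqref{eq:halving} holds with $r=m$ for all $i\ne i'$. So either at most one $q_i(v)$ is non-zero, or $q(v)\le g2^{-m}+o(1)$. It follows that, for every $v$,
\[
q(v)\le1\qquad\text{and}\qquad q(v)\le\max\{2^{-r(v)},g2^{-m}\}+o(1).
\]

This settles the case $r(v)=0$, in which $p(v)=0$. If $1\le r(v)\le m/(4g)$, then $p(v)\le gr(v)/m\le\frac14$ and $q(v)\le\frac12+o(1)$, which suffices.

Now let $r(v)>m/(4g)$, so that $q(v)\le\frac1{4m}$. We show that all indices $j$ counted by $p(v)$ have the same residue. Otherwise $N(v)$ is almost disjoint from every $Z_i$, by Claim~\ref{cl:structure}. Then \eqref{eq:halving} gives $|N(v)|\le(2g\cdot2^{-r(v)}+o(1))\delta n<D$, a contradiction. Hence $p(v)\le1$, with equality exactly when $v\in U$. If $v\notin U$, then $p(v)\le1-\frac1{2m}$, as required.

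Finally, as $x^2\in\cH^+$, some set $C_j(x^1)\triangle C_j(x^2)$ with $0\le j<2g$ has at least $a$ vertices. Each such vertex $v$ has $r(v)\ge1$. If $v\in U_i$, then $j\equiv i$ by the last paragraph, so $v$ lies in both $C_j(x^1)$ and $C_j(x^2)$. This is absurd, so $v\notin U$.
\end{proof}

By Claim~\ref{cl:weights} and \eqref{eq:gain},
\[
\sum_v\bigl(p(v)+q(v)\bigr)\le n-\frac a{4m}+\sum_{v\in U}q(v)\le n-\frac a{8m}.
\]
Comparing with \eqref{eq:total} gives $a\le24gm\,n^{1-\eps}$, which contradicts \eqref{eq:a} for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Suppose that every edge of an $N$-vertex graph lies in exactly one triangle, and that there are $m$ triangles. Lemma~\ref{lem:star}(1) gives $m\le N\log_2M_{3,1}(\frac1{4N})$. Theorem~\ref{thm:subexp} thus implies that $m=o(N^2)$, which is the Ruzsa--Szemer\'edi theorem. Any explicit rate in Theorem~\ref{thm:subexp} would give a corresponding rate in that theorem.

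We have proved the bound $2^{o(1/\delta)}$ only for $t=1$. For $t\ge2$, Theorem~\ref{thm:range} determines $\log M_{t+2,t}(\delta)$ up to a factor $\delta^{-o(1)}$, but we do not know whether it is $o(1/\delta)$. The obstacle is that the set $Q$ of Lemma~\ref{lem:container} carries information across one identification of vertices, whereas a longer cycle passes through several in a row.

We have also not determined the exponents in the last two cases of Theorem~\ref{thm:range}. Finally, our proof of Theorem~\ref{thm:sharp} gives an enormous target graph. It would be interesting to describe a small one for minimum degree above $\frac n{6t+3}$, as Brandt and Thomass\'e \cite{BT} did for triangle-free graphs.

\end{document}
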